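\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intersecting families with covering number $k$]{A short proof of an
upper bound for $k$-uniform intersecting families with covering number $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $r(k)$ for the largest size of an intersecting family of $k$-sets whose
covering number is $k$. Arman and Retter showed that
$r(k)\le(1+o(1))k^{k-1}$, and later work of Frankl and of Zakharov brought
this down to $k^k\exp(-k^{1/2+o(1)})$. We show by a single greedy argument
that $r(k)\le k^k\exp(2-\sqrt{k}/3)$ for every $k$. This gives a short proof
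of the Arman--Retter theorem and also sharpens Zakharov's bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ff$ be a $k$-uniform family on a finite set $X$, that is, a collection
of $k$-element subsets of $X$, called edges. We call $\ff$ intersecting if no
two of its edges are disjoint. Its covering number $\tau(\ff)$ is the least
size of a set that meets every edge. We are concerned with
\[
r(k):=\max\{|\ff| : \ff \text{ is a $k$-uniform intersecting family with }
\tau(\ff)=k\},
\]
where $X$ may be any finite set.

The study of $r(k)$ began in 1975, when Erd\H{o}s and Lov\'asz \cite{EL}
obtained the bounds
\[
\lfloor (e-1)k!\rfloor\le r(k)\le k^k .
\]
Tuza \cite{T} gained a constant factor in the upper bound in 1994, and two
years later Frankl, Ota, and Tokushige \cite{FOT} raised the lower bound to
$(k/2)^{k-1}$. In 2016, Arman and Retter \cite{AR} showed that
\begin{equation}\label{eq:AR}
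r(k)\le(1+o(1))k^{k-1}.
\end{equation}
Frankl \cite{F} then obtained $r(k)\le k^k\exp(-ck^{1/4})$ for a constant
$c>0$. The strongest previous bounds we know of, for large $k$, are
\begin{equation}\label{eq:known}
k^k\exp\bigl(-50\sqrt{k\log k}\bigr)\le r(k)\le
k^k\exp\bigl(-k^{1/2+o(1)}\bigr),
\end{equation}
due to Frankl, Wang, Yang, and Zhang \cite{FWYZ} and to Zakharov \cite{Z},
respectively.

The proof of \eqref{eq:AR} in \cite{AR} splits according to the maximum degree
and designs a separate encoding of the edges for each case. The later upper
bounds rest on a structural analysis of the pairwise intersections of edges,
which in \cite{Z} is combined with the spread lemma, Bollob\'as's two families
theorem, and moment estimates. We prove \eqref{eq:AR}, in a stronger form, by
averaging alone.

The proof consists of two lemmas. For $\cg\subseteq\ff$ and $x\in X$, let
$d_{\cg}(x)$ count the edges of $\cg$ that contain $x$. Since $\ff$ is
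intersecting, every edge has a vertex $x$ with $d_{\cg}(x)\ge|\cg|/k$. The
first lemma describes the edges in which no vertex does noticeably better.

\begin{lemma}\label{lem:step}
Let $\ff$ be a $k$-uniform intersecting family, let
$\emptyset\ne\cg\subseteq\ff$, and let $0<\eps<1$. Suppose that $f\in\ff$ and
that $d_{\cg}(x)\le(1+\eps)|\cg|/k$ for all $x\in f$. Then
\begin{enumerate}
\item[(i)] fewer than $\eps k$ vertices $x\in f$ have $d_{\cg}(x)=0$, and
\item[(ii)] for some $x\in f$, at least $(1-\eps)|\cg|/k$ edges $g\in\cg$
satisfy $g\cap f=\{x\}$.
\end{enumerate}
\end{lemma}

For $V\subseteq X$, let $d(V)$ count the edges of $\ff$ that contain $V$. The
second lemma produces a set $V$ with $d(V)$ large, one vertex at a time.
Relative to the trivial ratio $1/k$, each step gains a factor $1+\eps$ if it
can, and otherwise accepts the factor $1-\eps$ offered by part (ii). Part (i)
will show that the latter happens at most $\eps k$ times.

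\begin{lemma}\label{lem:greedy}
Let $\ff$ be a $k$-uniform intersecting family on $X$ with $\tau(\ff)=k$. Let
$s$ be a positive integer with $s^2<k$, and put $\eps:=s/k$ and $t:=k-s^2$.
Then some $t$-element set $V\subseteq X$ satisfies
\[
d(V)\ge(1+\eps)^{t-s}(1-\eps)^{s}\,k^{-t}\,|\ff| .
\]
\end{lemma}

Comparing this with the classical upper bound on $d(V)$ gives the main result.

\begin{theorem}\label{thm:main}
For every positive integer $k$,
\[
r(k)\le k^k\exp\bigl(2-\sqrt{k}/3\bigr).
\]
In particular, $r(k)=o(k^{k-1})$, and so \eqref{eq:AR} holds.
\end{theorem}

\begin{proof}
Take a $k$-uniform intersecting family $\ff$ with $\tau(\ff)=k$. We use the
Erd\H{o}s--Lov\'asz inequality $d(V)\le k^{k-|V|}$ (Lemma~\ref{lem:EL} below).
With $V=\emptyset$ it settles the cases $k\le2$. For $k\ge3$, combining it
with Lemma~\ref{lem:greedy} for $s:=\lfloor\sqrt{k/3}\rfloor$ gives
\[
|\ff|\le k^k\Bigl(\frac{1+\eps}{1-\eps}\Bigr)^{s}(1+\eps)^{-t}.
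\]
Here $\eps\le s\eps\le1/3$ and $t\ge2k/3$. As $y-y^2/2\le\log(1+y)\le y$ for
$y\ge0$, we get
\[
\log\frac{|\ff|}{k^k}
\le\frac{2s\eps}{1-\eps}-\frac{2k}{3}\Bigl(\eps-\frac{\eps^2}{2}\Bigr)
\le 1-\frac{2s}{3}+\frac19
\le 2-\frac{\sqrt k}{3},
\]
where the last step uses $s>\sqrt{k/3}-1$.
\end{proof}

By the lower bound in \eqref{eq:known}, the exponent in
Theorem~\ref{thm:main} is best possible up to a factor $O(\sqrt{\log k})$.

Section~\ref{sec:prelim} recalls the Erd\H{o}s--Lov\'asz inequality with its
proof, so that no outside result is needed. Section~\ref{sec:step} proves
Lemma~\ref{lem:step}, and Section~\ref{sec:greedy} derives
Lemma~\ref{lem:greedy} from it.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $[m]$ stands for $\{1,\dots,m\}$, with
$[0]=\emptyset$. The hypothesis $\tau(\ff)=k$ is always used in the same way:
any set of fewer than $k$ vertices is disjoint from some edge. The next lemma
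comes from the argument of \cite{EL} and is stated in this form in \cite{AR}.

\begin{lemma}\label{lem:EL}
If $\ff$ is a $k$-uniform intersecting family on $X$ with $\tau(\ff)=k$, then
$d(V)\le k^{k-|V|}$ for every $V\subseteq X$ with $|V|\le k$.
\end{lemma}

\begin{proof}
This is clear when $|V|=k$. When $|V|<k$, some edge $f$ avoids $V$. All edges
meet $f$, so $d(V)\le\sum_{x\in f}d(V\cup\{x\})$, and the lemma follows by
downward induction on $|V|$.
\end{proof}

\section{Proof of Lemma \ref{lem:step}}\label{sec:step}

If (i) failed, at most $(1-\eps)k$ vertices $x\in f$ would have
$d_{\cg}(x)>0$. Every edge of $\cg$ meets $f$, so we would reach the
contradiction
\[
|\cg|\le\sum_{x\in f}d_{\cg}(x)\le(1-\eps)(1+\eps)|\cg|<|\cg| .
\]

For (ii), let $n(x)$ be the number of $g\in\cg$ with $g\cap f=\{x\}$. Then
\[
\sum_{x\in f}\bigl(d_{\cg}(x)+n(x)\bigr)\ge2|\cg| ,
\]
because each $g\in\cg$ is counted at least twice, whether it meets $f$ in one
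vertex or in several. Hence some $x\in f$ satisfies
\[
n(x)\ge 2|\cg|/k-d_{\cg}(x)\ge(1-\eps)|\cg|/k ,
\]
which is (ii). \qed

\section{Proof of Lemma \ref{lem:greedy}}\label{sec:greedy}

We grow $V$ while shrinking a family $\cg$ of edges that contain it. Along the
way we list the edges $f_1,\dots,f_m$ to which Lemma~\ref{lem:step} has been
applied.

\begin{claim}\label{claim}
For each $i\in\{0,\dots,t\}$ there are an $i$-element set $V\subseteq X$, a
family $\cg\subseteq\ff$ whose edges all contain $V$, and edges
$f_1,\dots,f_m\in\ff$ with $0\le m\le s$, such that
\begin{enumerate}
\item[(a)] $g\cap f_j\subseteq V$ for all $g\in\cg$ and $j\in[m]$,
\item[(b)] $|f_j\cap(f_1\cup\dots\cup f_{j-1})|<s$ for all $j\in[m]$, and
\item[(c)] $|\cg|\ge(1+\eps)^{i-m}(1-\eps)^{m}\,k^{-i}\,|\ff|$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i=0$, take $V=\emptyset$, $\cg=\ff$, and $m=0$. Suppose that we have these
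objects for some $i<t$, and note that $\cg\ne\emptyset$ by (c). Let $W$ be the
set of vertices lying in at least two of $f_1,\dots,f_m$. By (b) we have
$|W|\le s^2$, so $|V\cup W|<t+s^2=k$. We may therefore choose an edge
$f\in\ff$ disjoint from $V\cup W$.

If some $x\in f$ has $d_{\cg}(x)>(1+\eps)|\cg|/k$, add $x$ to $V$, replace
$\cg$ by $\{g\in\cg: x\in g\}$, and leave the list unchanged. Then (a)--(c)
hold for $i+1$.

Otherwise Lemma~\ref{lem:step} applies to $f$. Put
$Z:=f\cap(f_1\cup\dots\cup f_m)$. Since $f$ meets every $f_j$ and avoids $W$,
we have $|Z|\ge m$. Since $f$ avoids $V$, property (a) shows that
$d_{\cg}(z)=0$ for all $z\in Z$. Thus Lemma~\ref{lem:step}(i) gives
\[
m\le|Z|<\eps k=s .
\]
So we can append $f_{m+1}:=f$ to the list: its length remains at most $s$, and
(b) is preserved. Now add to $V$ the vertex $x$ given by
Lemma~\ref{lem:step}(ii), and replace $\cg$ by $\{g\in\cg: g\cap f=\{x\}\}$.
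Then (a) and (c) also hold for $i+1$.
\end{proof}

Take $i=t$ in Claim~\ref{claim}. Since $d(V)\ge|\cg|$ and $m\le s$, property
(c) yields
\[
d(V)\ge(1+\eps)^{t-s}(1-\eps)^{s}\,k^{-t}\,|\ff| ,
\]
which is Lemma~\ref{lem:greedy}. \qed

\section{Acknowledgements}

The argument draws on several earlier ideas. Growing $V$ inside edges that
avoid it is the method of Erd\H{o}s and Lov\'asz \cite{EL}. Arman and Retter
\cite{AR} obtain their saving from test edges containing vertices that have
already been ruled out, and the set $Z$ plays that part here. Using a
subfamily with small degrees to force overlaps goes back to Frankl's brooms
\cite{F} and their generalization by Zakharov \cite{Z}, who also passes to
sets of unusually large degree when they exist. What appears to be new is the
greedy construction of the list $f_1,\dots,f_m$ through
Lemma~\ref{lem:step}, in which the one inequality $m\le|Z|<s$ controls both
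the length of the list and its overlaps.

\begin{thebibliography}{9}

\bibitem{AR}
A.~Arman and T.~Retter,
\emph{An upper bound for the size of a $k$-uniform intersecting family with
covering number $k$},
J. Combin. Theory Ser. A \textbf{147} (2017), 18--26; arXiv:1604.04686.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz,
\emph{Problems and results on $3$-chromatic hypergraphs and some related
questions},
Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{10},
North-Holland, 1975, 609--627.

\bibitem{F}
P.~Frankl,
\emph{A near-exponential improvement of a bound of Erd\H{o}s and Lov\'asz on
maximal intersecting families},
Combin. Probab. Comput. \textbf{28} (2019), 733--739.

\bibitem{FOT}
P.~Frankl, K.~Ota, and N.~Tokushige,
\emph{Covers in uniform intersecting families and a counterexample to a
conjecture of Lov\'asz},
J. Combin. Theory Ser. A \textbf{74} (1996), 33--42.

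\bibitem{FWYZ}
P.~Frankl, J.~Wang, Y.~Yang, and Y.~Zhang,
\emph{The maximum size of intersecting $k$-graphs with covering number $k$},
arXiv:2610.37315 (2026).

\bibitem{T}
Zs.~Tuza,
\emph{Inequalities for minimal covering sets in set systems of given rank},
Discrete Appl. Math. \textbf{51} (1994), 187--195.

\bibitem{Z}
D.~Zakharov,
\emph{On the size of maximal intersecting families},
Combin. Probab. Comput. \textbf{33} (2024), 32--49; arXiv:2010.02541.

\end{thebibliography}

\end{document}
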